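\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Problem}[Theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ext}{Ext}

\title[The first Alexander modules of ribbon surface-links]
{The first Alexander $\Z[\Z]$--modules of ribbon surface-links:
an elementary proof of Kawauchi's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Kawauchi's characterization of
the first Alexander modules of ribbon surface-links whose components have
prescribed genera. Necessity and sufficiency are both read off from one
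formula for the number of relations of a $\Z[t,t^{-1}]$--module, because a
1--handle imposes one relation, which is arbitrary apart from its value at
$t=1$. The proof also shows that the link can be built from the least
possible number of 2--spheres.
\end{abstract}

\maketitle

\section{The module of a ribbon surface-link}\label{sec1}

An \emph{$F^r_g$--link} is a closed oriented surface $L$, locally flat in
$S^4$, with $r$ components whose genera $g_1,\dots,g_r$ add up to $g$.
Meridians are always positively oriented, so linking number with $L$ is an
epimorphism $\gamma\colon\pi_1(S^4\setminus L)\to\Z$ with value $1$ on each
of them. The first homology of the corresponding infinite cyclic cover is
a finitely generated module over $\Lambda=\Z[\Z]=\Z[t,t^{-1}]$. This is the
\emph{first Alexander module} $M(L)$. Equivalently, $M(L)$ is the
abelianization of $\Ker\gamma$, on which $t$ acts as conjugation by any
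element of $\gamma^{-1}(1)$.

Let $O=O_0\cup\dots\cup O_p$ be the standard trivial link of $p+1$ oriented
2--spheres. A \emph{1--handle} on $O$ is a smooth or piecewise linear copy
of $D^2\times I$ in $S^4$ that meets $O$ exactly in $D^2\times\partial I$.
Surgery replaces these two disks by the annulus $\partial D^2\times I$,
and we require that the orientation extend over the annulus. A
\emph{ribbon} link is the result of surgery on finitely many disjoint
1--handles on $O$, for some $p\geq0$.

For a finitely generated $\Lambda$--module $M$ we use the notation of
\cite{Ka08}. Its rank is $\beta(M)$, the least size of a generating set is
$e(M)$, and $E^2M=\Ext^2_\Lambda(M,\Lambda)$. When $M/(t-1)M\cong\Z^n$, we
call $M$ \emph{cokernel-free of corank $n$} and put $\tau(M)=n-\beta(M)$.
Our subject is the following question.

\begin{Problem}
Which $\Lambda$--modules occur as $M(L)$ for a ribbon link $L$ whose
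components have given genera $g_1,\dots,g_r$?
\end{Problem}

Kawauchi \cite[Theorem 3.2]{Ka08} proved that they are the cokernel-free
modules of corank $r-1$ with $e(E^2M)+\tau(M)\leq g$. For $r=1$ the
inequality is due to Sekine \cite{Se} and Kawauchi \cite{Ka90}, and the
characterization is in \cite{Ka90}. See also Kulikov \cite{Ku} for the
modules of connected knotted manifolds.

In \cite{Ka08} the two implications are proved by different methods.
Necessity uses a special Seifert hypersurface, Alexander duality, and the
Wang and Mayer--Vietoris sequences. Sufficiency starts from the maximal
finite submodule $DM$ and the duality $E^2E^2M\cong DM$, splices
resolutions of $DM$ and $M/DM$, and reaches a link through the Fox
calculus, an algorithm of Pizer \cite{Pi} and a construction of Yajima
\cite{Ya}. Both parts take as known that second syzygies over $\Lambda$ are
free.

The proof below needs no hypersurface, duality theorem, structure theory
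of $\Lambda$--modules or Fox calculus. We assume van Kampen's theorem,
general position for arcs, the Smith normal form over $\Z$, and the facts
that $\Lambda$ is Noetherian and that Laurent polynomials over a field form
a Euclidean ring. The rest, including the freeness of second syzygies and
the presentation of a ribbon link group, is proved here, and the citations
attached to the lemmas serve only to give credit.

In Section \ref{sec2} we count the relations of a $\Lambda$--module. In
Section \ref{sec3} we match relations with 1--handles and deduce the
theorem. Section \ref{sec4} recalls its consequences for general
surface-links and virtual links. The genus estimates for non-ribbon links
in \cite[Sections 5 and 6]{Ka08} are a separate matter and are not treated.

\section{The number of relations of a $\Lambda$--module}\label{sec2}

The first lemma is well known. It is usually deduced from the facts that
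$\Lambda$ has global dimension two and that its projective modules are free
(see Swan \cite{Sw}). We prove it directly, removing one prime at a time in
the manner of Seshadri \cite{Ses}.

\begin{Lemma}\label{free}
The kernel $K$ of any $\Lambda$--homomorphism $\Lambda^q\to\Lambda^p$ is
free of finite rank.
\end{Lemma}

\begin{proof}
Over the principal ideal domain $\Q[t,t^{-1}]$, the module $K\otimes\Q$ has
a basis $y_1,\dots,y_k$, which we may take in $K$. As $\Lambda$ is
Noetherian, we can choose such a basis whose $\Lambda$--span $K_0$ is
maximal. Suppose that $K_0\neq K$. Since $K/K_0$ is a torsion abelian group,
there are $x\in K\setminus K_0$ and a prime number $\ell$ with
\[ \ell x=\lambda_1y_1+\dots+\lambda_ky_k \qquad(\lambda_i\in\Lambda). \]
Replacing $y_i$ by $y_i+\mu y_j$, where $j\neq i$ and $\mu\in\Lambda$,
preserves $K_0$ and changes $\lambda_j$ to $\lambda_j-\mu\lambda_i$. By the
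Euclidean algorithm in $\Lambda/\ell\Lambda$, we may therefore assume that
$\ell$ divides $\lambda_2,\dots,\lambda_k$. Then $\ell$ divides the vector
$\lambda_1y_1$, but it does not divide $\lambda_1$, because $x\notin K_0$.
As $\Lambda/\ell\Lambda$ is a domain, $y_1/\ell$ lies in $\Lambda^q$, and
hence in $K$. Replacing $y_1$ by $y_1/\ell$ strictly enlarges $K_0$, a
contradiction.
\end{proof}

The next formula holds for every choice of generators of $M$. The lower
bound for $e(N)$ is the observation that ends the proof of
\cite[Lemma 3.1]{Ka08}. The upper bound is a matrix form of Serre's device
\cite{Ser} of killing $\Ext^1$ by an extension.

\begin{Lemma}\label{count}
If $M=\Lambda^p/N$, then $e(N)=p-\beta(M)+e(E^2M)$.
\end{Lemma}

\begin{proof}
Put $q=e(N)$, $m=e(E^2M)$ and $n=\beta(N)=p-\beta(M)$. Lemma \ref{free}
gives a free resolution
\[ 0\longrightarrow\Lambda^{q-n}\overset{A}{\longrightarrow}\Lambda^q
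\overset{B}{\longrightarrow}\Lambda^p\longrightarrow M\longrightarrow0,
\qquad \Img B=N, \]
where matrices act on columns. By definition, $E^2M$ is the module of all
rows of length $q-n$ modulo the rows of $A$. Hence $m\leq q-n$.

Now append to $A$ a further $m$ rows that represent generators of $E^2M$.
The rows of the resulting matrix $A'$ span all rows of length $q-n$, so $A'$
has a left inverse $S$. Thus
\[ \Lambda^{q+m}=\Img A'\oplus\Ker S, \]
and $\Ker S\cong\Lambda^{n+m}$ by Lemma \ref{free} and a count of ranks. The
surjection $(B\ \ 0)\colon\Lambda^{q+m}\to N$ vanishes on $\Img A'$, so it
maps $\Ker S$ onto $N$. Hence $q\leq n+m$.
\end{proof}

\section{Realizing $\Lambda$--modules by ribbon surface-links}\label{sec3}

Suppose that $L$ is obtained from $O=O_0\cup\dots\cup O_p$ by $q$ handles,
of which the $k$th joins $O_{i_k}$ and $O_{j_k}$. We then say that $L$ has
\emph{pattern} $\Gamma$, where $\Gamma$ is the graph with vertices
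$0,\dots,p$ and edges $(i_k,j_k)$; loops and multiple edges are allowed.
The components of $L$ correspond to those of $\Gamma$, and the genus of
each is the first Betti number of the corresponding component of $\Gamma$.
For an $F^r_g$--link this gives
\begin{equation}\label{euler}
q=p-(r-1)+g.
\end{equation}
Let $\varepsilon_1,\dots,\varepsilon_p$ be the standard basis of
$\Z^p\subset\Lambda^p$, and put $\varepsilon_0=0$. We write $v(1)\in\Z^p$
for the value of $v\in\Lambda^p$ at $t=1$.

All the topology we need is in the next lemma. The group presentation in
its proof is Yajima's \cite{Ya}. The handle-by-handle derivation of it is
also standard; compare Boyle \cite{Bo}, Joseph, Klug, Ruppik and Schwartz
\cite[Lemma 2.12]{JKRS}, and Jab{\l}onowski \cite[Lemma 2.1]{Ja}.

\begin{Lemma}\label{handle}
For any graph $\Gamma$ as above, the modules of the ribbon links with
pattern $\Gamma$ are, up to isomorphism, exactly the modules
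\[ \Lambda^p/(v_1,\dots,v_q)\qquad\text{with}\quad
v_k(1)=\varepsilon_{i_k}-\varepsilon_{j_k}\quad(1\leq k\leq q). \]
\end{Lemma}

\begin{proof}
We first find the group of such a link $L$. The group
$G=\pi_1(S^4\setminus O)$ is free on meridians $x_0,\dots,x_p$. The handles
have disjoint ball neighborhoods $U=B^3\times[-1,1]$, in each of which $O$
is a pair of parallel disks and $L$ is an annulus with the same boundary,
all lying in $B^3\times0$. The complement in $U$ of either surface consists
of two contractible halves, which meet in three regions for the disks and
in two for the annulus. The same description applies to
$\partial U\setminus O$, with three regions. Hence
$\pi_1(\partial U\setminus O)\to\pi_1(U\setminus O)$ is an isomorphism of
free groups of rank two, with basis the meridians $a,b$ of the two disks,
joined along the core of the handle; and $\pi_1(U\setminus L)\cong\Z$ is
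generated by a meridian, the common image of $a$ and $b$. By van Kampen's
theorem, deleting the interior of $U$ from $S^4\setminus O$ does not change
the group, and gluing in $U\setminus L$ adds the single relation $a=b$.

For the $k$th handle, $a$ and $b$ are conjugates of $x_{i_k}$ and $x_{j_k}$.
After conjugating the relators, we obtain
\[ \pi_1(S^4\setminus L)=\langle x_0,\dots,x_p\mid R_1,\dots,R_q\rangle,
\qquad R_k=w_k\,x_{i_k}\,w_k^{-1}\,x_{j_k}^{-1}. \]
Multiplying $w_k$ on the right by a power of $x_{i_k}$, we may take $w_k$
in $H=\Ker(\gamma\colon G\to\Z)$. Every choice of $w_1,\dots,w_q\in H$
occurs. Indeed, take a path from $O_{j_k}$ to the base point along the
tail of the meridian $x_{j_k}$, then around $w_k$, and then to $O_{i_k}$
along the tail of $x_{i_k}$. General position in $S^4$ turns these $q$ paths
into disjoint arcs that meet $O$ only at their ends. Thicken them to
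1--handles, with a half twist where the orientations require it.

We now abelianize $H$, writing $[w]$ for the class of $w$. The group $H$
is the fundamental group of the infinite cyclic cover of a wedge of $p+1$
circles, which has vertex set $\Z$ and $p+1$ edges from each integer to the
next. So $H/[H,H]=\Lambda^p$, with $\varepsilon_i=[x_ix_0^{-1}]$. The normal
closure of $R_k$ in $G$ is the normal closure in $H$ of the elements
$x_0^nR_kx_0^{-n}$ $(n\in\Z)$, whose classes are $t^n[R_k]$. Therefore
$M(L)=\Lambda^p/([R_1],\dots,[R_q])$. Finally, the factorization
$wx_iw^{-1}x_j^{-1}=w\cdot(x_iw^{-1}x_i^{-1})\cdot(x_ix_j^{-1})$ in $H$ gives
\[ [R_k]=(1-t)[w_k]+\varepsilon_{i_k}-\varepsilon_{j_k}. \]
Since the $[w_k]$ are arbitrary elements of $\Lambda^p$, the lemma follows.
\end{proof}

We can now prove Kawauchi's theorem. Two ideas are kept from his proof:
normalizing a presentation matrix at $t=1$, and placing the remaining
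handles on whichever components we please.

\begin{Theorem}[Kawauchi]\label{main}
Let $M$ be a finitely generated $\Lambda$--module, and let $r\geq1$ and
$g\geq0$. There is a ribbon $F^r_g$--link $L$ with $M(L)\cong M$ if and only
if $M$ is cokernel-free of corank $r-1$ and
\[ g\geq e(E^2M)+\tau(M). \]
In that case the genera of the components of $L$ can be taken to be any
non-negative integers $g_1,\dots,g_r$ with sum $g$.
\end{Theorem}

\begin{proof}
If $M=\Lambda^p/N$ is cokernel-free of corank $r-1$, then
$\tau(M)=r-1-\beta(M)$, and Lemma \ref{count} shows that
\begin{equation}\label{equiv}
g\geq e(E^2M)+\tau(M)\quad\Longleftrightarrow\quad e(N)\leq p-(r-1)+g.
\end{equation}

Let $L$ be a ribbon $F^r_g$--link with pattern $\Gamma$, and write
$M(L)=\Lambda^p/N$ with $N=(v_1,\dots,v_q)$ as in Lemma \ref{handle}. Then
$M(L)/(t-1)M(L)$ is $\Z^p$ modulo the relations
$\varepsilon_{i_k}=\varepsilon_{j_k}$. This is the free abelian group on the
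$r-1$ components of $\Gamma$ that do not contain $0$. Since $e(N)\leq q$,
the inequality follows from \eqref{euler} and \eqref{equiv}.

Conversely, let $M$ satisfy the conditions. Write $M=\Lambda^p/N$ in any
way, and put $u=p-(r-1)$. By \eqref{equiv}, $M$ is the cokernel of a
$p\times(u+g)$ matrix $B$, in which zero columns are allowed. The integer
matrix $B(1)$ has cokernel $\Z^{r-1}$, so its Smith normal form has $u$ ones
on the diagonal and zeros elsewhere. Applying the same integral row and
column operations to $B$, we may assume that its columns satisfy
\[ v_k(1)=\varepsilon_k\quad(1\leq k\leq u),\qquad
v_k(1)=0\quad(u<k\leq u+g). \]
The edges $(1,0),\dots,(u,0)$ on the vertices $0,\dots,p$ form a forest with
$r$ components. Add $g_i$ loops to its $i$th component, for each $i$. By
Lemma \ref{handle}, some ribbon link with the resulting pattern has module
$M$, and its components have genera $g_1,\dots,g_r$.
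\end{proof}

The generators of $M$ were arbitrary in this proof, whereas in \cite{Ka08}
they come from resolutions of $DM$ and $M/DM$. This yields a small
addition to the theorem.

\begin{Corollary}
For every admissible choice of $g_1,\dots,g_r$, the link in Theorem
\ref{main} can be obtained from a trivial link of $e(M)+1$ spheres. No
ribbon link with module $M$ is obtained from fewer.
\end{Corollary}

\begin{proof}
Take $p=e(M)$ above. By Lemma \ref{handle}, the module of a link obtained
from $p+1$ spheres is generated by $p$ elements.
\end{proof}

\begin{Example}
Let $M=\Lambda/N$ with $N=(2(1-t),(1-t)^2)$, the module considered in
\cite[Example 4.4]{Ka08}. Here $p=1$ and $r=2$. The ideal
$N\cong(2,1-t)$ is not principal, so $e(N)=2$, and \eqref{equiv} says that
the possible total genera are the integers $g\geq2$. The words
$w_1=(x_1x_0^{-1})^2$ and $w_2=x_1x_0x_1^{-1}x_0^{-1}$ have classes $2$ and
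$1-t$. Attach to $O_0\cup O_1$ two handles that follow these words, each
with both ends on one sphere. According to the spheres chosen, we obtain
$M$ with genera $(2,0)$, $(1,1)$ or $(0,2)$.
\end{Example}

\section{The modules of general surface-links and of virtual links}
\label{sec4}

The other two characterizations in \cite{Ka08} follow from Theorem
\ref{main}, as they do there. The first is \cite[Corollary 3.3]{Ka08}.

\begin{Corollary}
The modules of surface-links with $r$ components, of unrestricted genus
and not necessarily ribbon, are exactly the finitely generated
cokernel-free $\Lambda$--modules of corank $r-1$.
\end{Corollary}

\begin{proof}
Theorem \ref{main} realizes every such module once $g$ is large. Conversely,
abelianizing $\pi_1(S^4\setminus L)=\Ker\gamma\rtimes\Z$ gives
\[ \bigl(M(L)/(t-1)M(L)\bigr)\oplus\Z\cong H_1(S^4\setminus L)\cong\Z^r.
\qedhere \]
\end{proof}

The second, \cite[Theorem 4.3]{Ka08}, needs one outside result. Satoh's
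construction \cite{Sa} maps the virtual links with $r$ components onto the
ribbon links consisting of $r$ tori, and preserves the group together with
its meridians (see \cite[Section 4]{Ka08} for the statement for links). It
therefore preserves the module, and the case $g_1=\dots=g_r=1$ of Theorem
\ref{main} reads as follows.

\begin{Corollary}
The modules of virtual links with $r$ components are exactly the finitely
generated cokernel-free $\Lambda$--modules $M$ of corank $r-1$ that satisfy
$e(E^2M)\leq\beta(M)+1$.
\end{Corollary}

\end{document}
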